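# Small Presentations of ∞-Critical Bifiltrations

Claude

*Autonomous unpublished manuscript*

**Abstract.** In an ∞-critical bifiltration, simplices enter along curves in the parameter plane. If these curves consist of $N$ algebraic arcs of bounded degree, the bifiltration can contain quadratically many different complexes. We show that its homology nevertheless has a fringe presentation with $O(N^{3/2+\varepsilon})$ rows and columns. The bound drops to $O(N^{40/27+\varepsilon})$ for the parabolic arcs of localized union-of-balls bifiltrations, and to $O(N^{4/3}\log N)$ for polygonal curves. The last bound is optimal up to logarithmic factors. Presentations with these exponents can be computed exactly, in factored form, in cubic expected time. As a by-product, the Euclidean minimum spanning tree of $n$ linearly moving points changes $O(n^{2.482})$ times, improving the previous bound of $O(n^{2.63})$.

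## 1 Introduction

Most computations in two-parameter persistent homology begin by replacing a bifiltration with a small presentation of its homology. This step is well understood for 1-critical bifiltrations, where each simplex enters at a single point. A complex with $N$ simplices then has a presentation with $O(N)$ rows and columns, which the algorithm of Lesnick and Wright [20] finds in $O(N^3)$ time.

**∞-critical bifiltrations.** Kerber and Söls [19] showed that restricting a union of balls to a growing ball around a center leads outside this setting. Their simplices enter along curves made of line segments and parabolic arcs. They compute these curves exactly. They then ask whether such bifiltrations can be processed with comparable efficiency, and in particular whether their minimal presentations can be computed efficiently.

Let $K$ be a finite simplicial complex. A *bifiltration* assigns to every simplex $\sigma$ a closed upset $R_\sigma\subsetneq\mathbb R^2$, its *active region*, which is non-empty and contained in the active regions of the faces of $\sigma$. We write $K_p=\{\sigma\mid p\in R_\sigma\}$.

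We replace the usual parameters $(s,r)$ by $x=s-r$ and $y=s+r$. Then
$$R_\sigma=\{(x,y)\mid y\ge f_\sigma(x)\}$$
for a 1-Lipschitz function $f_\sigma$, whose graph is the *entry curve* of $\sigma$. We assume that the entry curves consist of $N$ arcs in total, each on an algebraic curve of constant degree. The bifiltration is *polygonal* if every $f_\sigma$ is piecewise linear, and *parabolic* if every $f_\sigma$ is piecewise polynomial of degree at most two.

The absolute localized bifiltration of [19] is parabolic. Its arcs have the form $(s,r)=(\|p-w(t)\|^2,\|q-w(t)\|^2)$ with $w$ affine, so $x$ is affine in $t$ and $y$ is quadratic. In fixed dimension, $N$ is linear in the size of the Delaunay triangulation.

**Fringe presentations.** In general, ∞-critical bifiltrations have no finite free presentation. A single vertex that enters along the line $s+r=1$ needs a generator at every point of that line. We therefore use the finite substitute introduced by Miller [21, 22].

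Fix a field $\mathbb F$. For an upset or downset $A\subseteq\mathbb R^2$, let $\mathbb F[A]$ be the module that is $\mathbb F$ on $A$ and zero elsewhere. A *fringe presentation* of a module $M$ consists of upsets $U_1,\dots,U_g$, downsets $D_1,\dots,D_h$ and a scalar matrix $\Phi$ such that
$$M\cong\operatorname{im}\Big(\bigoplus_i\mathbb F[U_i]\xrightarrow{\ \Phi\ }\bigoplus_j\mathbb F[D_j]\Big).$$
Its *size* is $g+h$. It determines $M$ up to isomorphism. For instance, the rank of $M_p\to M_{p'}$ is the rank of the submatrix given by the $U_i$ containing $p$ and the $D_j$ containing $p'$.

Sweeping the arrangement of entry curves with vineyard updates [9] yields a fringe presentation of size $O(N^2)$. The question is whether this blow-up is necessary.

**Contributions.** We show that it is not, but that linear size is impossible.

**Main Theorem.** *Fix $\varepsilon>0$, and let $M$ be the homology, in any degree, of a bifiltration with $N$ arcs.*

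1. *$M$ has a fringe presentation of size $O(N^{3/2+\varepsilon})$. For parabolic bifiltrations, size $O(N^{40/27+\varepsilon})$ suffices. For polygonal bifiltrations, size $O(N^{4/3}\log N)$ suffices.*
2. *For arbitrarily large $N$, there is a polygonal bifiltration of a 2-dimensional complex such that every fringe presentation of its first homology over $\mathbb F_2$ has size $\Omega(N^{4/3}/\log^3N)$.*
3. *A fringe presentation within a factor $O(N^\varepsilon)$ of the bounds in (1) can be computed in expected time $O(N^3)$. It is returned as a list of cycles and a list of cochains. Their supports determine the upsets and downsets, and their pairings are the entries of $\Phi$.*

The central step is the Cover Theorem of Section 3. It bounds the size of a presentation by the complexity of disjoint concave chains in the arrangement of entry curves, regardless of the boundary matrix. We then prove new bounds on such chains for curved arcs. These also apply to a classical problem on moving points.

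**Corollary 1.** *For fixed $d$ and $\varepsilon>0$, the Euclidean minimum spanning tree of $n$ points that move with constant velocities in $\mathbb R^d$ changes $O(n^{67/27+\varepsilon})$ times.*

Our bounds concern the worst case. We do not claim that the output is minimal for each individual module, and for curved arcs a gap to the lower bound remains.

**Related work.** Presentations of 1-critical bifiltrations are computed in [20, 12]. Bauer et al. [4] reduce the $k$-critical case to the 1-critical one for finite $k$. Banerjee and Basu [3] bound the complexity of invariants of semi-algebraic multi-parameter filtrations. We are not aware of an earlier subquadratic bound for presentations in the ∞-critical case.

Concave chains come from the study of levels and of parametric matroids. For $N$ lines, Gusfield [15] bounded their complexity by $O(N^{3/2})$, using the order of slopes as a potential. Dey [11] proved $O(N^{4/3})$, and this was extended to pseudo-lines in [26, 24]. Eppstein [13] gave a matching lower bound for matroids, which is the starting point for Section 5. These results count changes of an optimal basis. That does not suffice for us, because one change of basis can alter linearly many fundamental cycles.

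Curved arcs are usually handled by cutting them into pseudo-segments, as in the work of Chan [6]. With the cuts of Sharir and Zahl [25], this gives the exponent $5/3$ for chains on algebraic curves. With the recent cuts of Chan and Zheng [7], it gives $44/27$ for parabolas, and $O(n^{2.63})$ for the spanning tree problem of Katoh, Tokuyama and Iwano [18]. We combine those cuts with the slope lifting used in [25], the polynomial partition of Guth [16], and the root-counting function that Aronov and Sharir [2] used for depth cycles.

## 2 From presentations to covers

We first reduce the problem to a question about one vector space and a changing order of its coordinates.

**Spanning families.** Let $f_1,\dots,f_n:\mathbb R\to\mathbb R$ be continuous, and let $W\subseteq\mathbb F^n$ be a subspace. Let $W_{x,y}$ consist of the vectors in $W$ that are supported on $\{i\mid f_i(x)\le y\}$. A set $G\subseteq W$ is a *spanning family* if every $W_{x,y}$ is spanned by $G\cap W_{x,y}$. Since $n$ is finite, the same then holds with the strict inequality $f_i(x)<y$.

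**Lemma 2.** *Let $G$ be a spanning family for the $k$-cycles of $K$ with respect to the functions $f_\sigma$. Let $G'$ be a spanning family for the $(k+1)$-coboundaries of $K$ with respect to the functions $-f_\tau$. Then the module $(H_k(K_p))_p$ has a fringe presentation of size at most $|G|+|G'|+N$.*

*Proof.* For $z\in G$, let $U_z$ be the upset of all $p$ such that $z$ is supported on $K_p$. Sending each cycle to its class gives a surjection $\bigoplus_z\mathbb F[U_z]\to H_k$.

For each member of $G'$, choose a $k$-cochain with that coboundary. Add a basis of the $k$-cocycles of $K$. For each of these cochains $\varphi$, let $D_\varphi$ be the downset of all $p$ such that $\delta\varphi$ vanishes on $K_p$. Evaluation defines a morphism $H_k\to\bigoplus_\varphi\mathbb F[D_\varphi]$.

This morphism is injective. A non-zero class in $H_k(K_p)$ is detected by a cocycle of $K_p$, which we extend by zero to a cochain $\psi$ on $K$. The coboundary $\delta\psi$ is supported outside $K_p$, so it is a combination of members of $G'$ supported outside $K_p$. Hence $\psi$ is a combination of chosen cochains $\varphi$ with $p\in D_\varphi$, and one of them detects the class.

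The composite has image isomorphic to $H_k$, and its matrix has the entries $\varphi(z)$. ∎

**Generic curves.** An *arc* is the graph of a continuous function on an open interval. A family of arcs is *generic* if any two have finitely many common points, their vertical order changes at each of them, and no point lies on three arcs. We call these points *crossings*. At a crossing, the arc that passes from below to above *rises*, and the other one *falls*.

Suppose that the graphs of $f_1,\dots,f_n$ are generic. The $x$-coordinates of the crossings divide the real line into open *gaps*. In each gap, the values $f_i(x)$ order the indices totally. The *top* of a non-zero vector at $x$ is the highest index in its support.

Let $L(x)$ be the set of tops at $x$ of vectors in $W$. Choosing one vector for each top gives an echelon basis, so $|L(x)|=\dim W$.

A *run* consists of an index $i$, a vector $z\in W$, and a sequence of consecutive gaps in all of which $z$ has top $i$. A *cover* is a set of runs such that, whenever $i\in L(x)$, some run with index $i$ includes the gap of $x$.

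Entry curves are often not generic, so we perturb them.

**Lemma 3.** *Let the graphs of $f_1,\dots,f_n$ consist of $N$ algebraic arcs of constant degree. After adding sufficiently small generic constants to the functions, the graphs are generic. They consist of $O(N)$ analytic arcs and their endpoints, and all crossings are transversal and interior to these arcs. The vectors of any cover for the perturbed functions form a spanning family for the original ones.*

*Proof.* Each algebraic arc splits into $O(1)$ analytic arcs. A difference $f_i-f_j$ has finitely many critical values and values at breakpoints. The curve $x\mapsto(f_i-f_j,f_i-f_l)(x)$ has measure zero in the plane. Generic constants therefore give the stated geometry.

Subdivide $\mathbb R$ into finitely many open intervals on which all original differences have constant sign, and choose a point in each. Take the constants so small that strict inequalities at the chosen points are preserved. Generically, these points lie in gaps.

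Let $x$ lie in the closure of an interval with chosen point $\xi$. By continuity, $f_i(x)<f_j(x)$ implies $f_i(\xi)<f_j(\xi)$. So $\{i\mid f_i(x)\le y\}$ is an initial segment of the perturbed order at $\xi$. A cover contains an echelon basis for that order, and a subset of this basis spans $W_{x,y}$. ∎

## 3 Small covers

**Alternating sets.** Let $\Gamma$ be a generic family of arcs. A set $S$ of crossings is *alternating* if each arc, traversed from left to right, alternately rises and falls at the crossings of $S$ on it. Let $\beta(\Gamma)$ be the maximal size of an alternating set.

An alternating set is the set of turning points of edge-disjoint paths that follow arcs to the right and only turn downwards. For lines, these paths are concave chains. Reflection in the $x$-axis preserves $\beta$. Cutting arcs away from crossings cannot decrease it.

**Theorem 4 (Cover Theorem).** *Let $\Gamma$ consist of $n$ generic graphs of functions on $\mathbb R$, with $X$ crossings. Every subspace $W\subseteq\mathbb F^n$ has a cover with $O(n+\beta(\Gamma)\log(X+2))$ runs.*

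The proof uses an integer potential that plays the role of the slope, but changes rarely.

**Lemma 5 (Potential lemma).** *There are integers $\lambda(i,v)$, one for each curve $i$ and each crossing $v$ on it, with the following properties.*

- *If $i$ rises and $j$ falls at $v$, then $\lambda(i,v)>\lambda(j,v)$.*
- *List the values along each curve, with an additional $0$ at both ends. The total variation $V$ of these sequences is at most $2\beta(\Gamma)$.*

*Proof.* We build a network with a node $o$ and a node $(i,v)$ for each curve and crossing on it. For every curve with a crossing, add a directed cycle from $o$ through its nodes, from left to right, and back to $o$. These *curve edges* have capacity $1$ and profit $0$. At each crossing, add an edge from the rising curve's node to the falling curve's node, with infinite capacity and profit $1$.

There is an integral circulation of maximal profit. A crossing edge carries at most one unit, since the only edge into its tail is a curve edge. Along a curve, the flow changes from $1$ to $0$ at a used crossing where the curve rises, and from $0$ to $1$ at one where it falls. So the used crossings alternate, and the profit is at most $\beta(\Gamma)$.

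The dual linear program asks for node values with $\lambda(o)=0$ and $\lambda(\text{tail})\ge\lambda(\text{head})+1$ on every crossing edge. It minimizes the sum of $\max\{0,\lambda(\text{head})-\lambda(\text{tail})\}$ over the curve edges. By total unimodularity it has an integral optimum. On a cycle, the increases account for half of the variation, so the optimal value is $V/2$. ∎

Let $\lambda_i(x)$ be the value at the last crossing of curve $i$ to the left of $x$, or $0$ if there is none. Put
$$\Lambda(x)=\sum_{i\in L(x)}\lambda_i(x).$$
For points $a\le b$ in gaps, let $V[a,b]$ be the total variation of all $\lambda_i$ on $[a,b]$.

An index $i$ is *good* on $[a,b]$ if a single vector of $W$ has top $i$ in all gaps from $a$ to $b$. It is *broken* on $[a,b]$ if $i\in L(a)$ and $i$ is not good. A broken index may belong to $L(x)$ throughout $[a,b]$, which is why counting changes of $L$ is not enough.

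**Lemma 6 (Slab lemma).** *At most $\Lambda(b)-\Lambda(a)+5V[a,b]$ indices are broken on $[a,b]$.*

*Proof.* Fix an integer $j$. Let $A^+$, $A^0$ and $A^-$ be the sets of indices whose potential is, throughout $[a,b]$, greater than $j$, equal to $j$, and less than $j$, respectively. Let $Y_j$ contain all other indices. Let $B\subseteq A^0\cap L(a)$ be the set of good indices in $A^0$.

We claim that no non-zero $z\in W$ is supported on
$$I=(A^+\setminus L(b))\ \cup\ (A^-\setminus L(a))\ \cup\ (A^0\setminus B).$$
Otherwise, let $g$ be the top of $z$ at $a$ and $h$ its top at $b$. Since $g\in L(a)$ and $h\in L(b)$, we have $g\in A^+\cup A^0$ and $h\in A^-\cup A^0$.

If $g\ne h$, then $h$ rises through $g$ somewhere in $[a,b]$. At that crossing the potential of $h$ exceeds that of $g$, which contradicts $\lambda_h\le j\le\lambda_g$. Hence $g=h\in A^0$.

Suppose that another index in the support of $z$ lies above $g$ at some intermediate point. It rises through $g$ before that point and falls through $g$ after it. Its potential then takes values on both sides of $j$, which is impossible for an index in $I$. So $z$ has top $g$ throughout, and $g\in B$. This contradicts $g\in I$ and proves the claim.

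By the claim, $W$ projects injectively to the coordinates outside $I$. Thus
$$\dim W\le|A^+\cap L(b)|+|A^-\cap L(a)|+|B|+|Y_j|.$$
On the other hand,
$$\dim W=|L(a)|\ge|A^+\cap L(a)|+|A^-\cap L(a)|+|A^0\cap L(a)|.$$
The number of broken indices in $A^0$ is therefore
$$|A^0\cap L(a)|-|B|\le|A^+\cap L(b)|-|A^+\cap L(a)|+|Y_j|.$$
Let $c_j(x)$ count the indices $i\in L(x)$ with $\lambda_i(x)>j$. We have $|A^+\cap L(b)|\le c_j(b)$ and $|A^+\cap L(a)|\ge c_j(a)-|Y_j|$. So $A^0$ contains at most
$$c_j(b)-c_j(a)+2|Y_j|$$
broken indices.

We now sum over all integers $j$. Since $|L(a)|=|L(b)|$, the differences $c_j(b)-c_j(a)$ sum to $\Lambda(b)-\Lambda(a)$. An index with constant potential lies in no $Y_j$. An index whose potential has minimum $u$ and maximum $u'>u$ lies in $u'-u+1\le2(u'-u)$ of them. Hence $\sum_j|Y_j|\le2V[a,b]$. Finally, at most $V[a,b]$ indices have non-constant potential, and we count all of them as broken. ∎

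*Proof of Theorem 4.* Choose points $x_0,\dots,x_m$ from left to right, one in each gap. Repeat the last point until $m$ is a power of two. Consider the binary tree of *blocks* $[x_{u2^l},x_{(u+1)2^l}]$.

Summing Lemma 6 over the blocks of one level, the $\Lambda$-terms telescope. We have $\Lambda(x_0)=0$, and $\Lambda(x_m)$ is bounded by the final jumps to $0$ that are included in $V$. So each level has at most $5V$ pairs of a block and an index broken on it.

An index that leaves $L$ between consecutive points is broken on a bottom block. Since $|L|$ is constant, there are also at most $5V$ occasions on which an index enters $L$.

Call an index *active* on a block if it belongs to $L$ somewhere in the block but is not good on it. An active index is broken on the block or enters $L$ within it. So each level has at most $10V$ active pairs.

We take one run for every index that is good on the root, and one for every good child of an active pair. For every active pair at the bottom level, we take at most two runs consisting of a single gap. These runs form a cover, and there are at most $n+20V(1+\log_2m)$ of them. ∎

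## 4 Counting alternating sets

In this section, algebraic arcs are analytic and cross transversally, as in Lemma 3.

**Theorem 7.** *Let $\Gamma$ be a generic family of $N$ algebraic arcs of constant degree. Then $\beta(\Gamma)=O(N^{3/2+\varepsilon})$. If all arcs are graphs of polynomials of degree at most two, then $\beta(\Gamma)=O(N^{40/27+\varepsilon})$. If all arcs are straight, then $\beta(\Gamma)=O(N^{4/3})$.*

There are $O(N^2)$ crossings, so part (1) of the Main Theorem follows from Lemmas 2 and 3 and Theorems 4 and 7.

**Pseudo-segments.** Arcs that pairwise meet at most once are *pseudo-segments*. They are *pseudo-lines* if they are defined on all of $\mathbb R$. The following is Dey's bound in its pseudo-line form [11, 26]. Appendix A contains a proof in our terminology.

**Lemma 8.** *A generic family of $m$ pseudo-lines has $\beta=O(m^{4/3})$.*

Extending segments to lines and perturbing slightly preserves an alternating set. This proves the straight case of Theorem 7.

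Chan [6] showed that $m$ pseudo-segments can be cut into $O(m\log m)$ pieces that extend to a family of pseudo-lines. Hence $m$ pseudo-segments have $\beta=O(m^{4/3+\varepsilon})$.

Suppose that a family has $a$ arcs, and that every vertical line meets at most $m$ of them. Vertical lines then divide the plane into $O(1+a/m)$ slabs, each meeting $O(\min\{a,m\})$ arcs. For pseudo-segments we obtain
$$\beta=O(a\,m^{1/3+\varepsilon}).\tag{1}$$

**Clusters.** Fix an alternating set $S$ of $\Gamma$. To *remove* a crossing means to delete it from $S$ and to cut both of its arcs there. What remains of $S$ is alternating on the resulting pieces.

**Lemma 9 (Cluster lemma).** *Let $1\le T\le\sqrt N$. We can remove $O(NT^{1+\varepsilon})$ crossings, cut the arcs into $O(NT^{1+\varepsilon})$ pieces, and group some of the pieces into clusters, such that:*

- *the pieces of a cluster come from at most $N/T^2$ arcs of $\Gamma$;*
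- *every remaining crossing of $S$ lies on two pieces of one cluster.*

*Proof.* We describe one round of refinement, for a cluster with $a$ pieces from $m$ arcs. Let $q$ be a large constant. The constant $C\ge5$ below depends only on the degree of the arcs, while $C_q$ may also depend on $q$.

Lift the graph of each function $f$ to the space curve $(x,f(x),f'(x))$. The lift lies on an algebraic curve of constant degree. By Guth's theorem [16], there is a non-zero polynomial $P$ of degree at most $q$ such that each component of $\mathbb R^3\setminus\{P=0\}$ meets at most $Cm/q^2$ lifts. We call these components *cells*. A lift either lies in the zero set or meets it $O(q)$ times.

Let $Z$ be the set of points $(x,y)$ at which $P(x,y,\cdot)$ vanishes identically. It lies on a reduced plane curve of degree at most $q$. A crossing on $Z$ is an isolated intersection of one of its arcs with that curve, or a singular point of the curve. So there are $O(qm+q^2)$ such crossings.

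For $(x,y)\notin Z$, define
$$\mu(x,y,t)=\#\{u<t\mid P(x,y,u)=0\}+\#\{u\le t\mid P(x,y,u)=0\},$$
and set $\mu=0$ over $Z$. This function takes values in $\{0,\dots,2q\}$ and is non-decreasing in $t$. It is semi-algebraic, with complexity bounded in terms of $q$. Its variation along each lift is therefore at most $C_q$.

At each crossing of $S$ in the cluster, subtract the value of $\mu$ on the falling lift from its value on the rising lift. The difference is non-negative, since the rising arc has the larger slope. Sum these differences and regroup the terms by pieces. On each piece the signs alternate, so the piece contributes at most $2q$ plus the variation of $\mu$ along it. Thus at most $2qa+C_qm$ crossings have a positive difference.

Remove these crossings and those on $Z$. At any remaining crossing, the closed vertical segment between the two lifts avoids the zero set, so both ends lie in one cell. Discard the arcs whose lifts lie in the zero set. Cut the other arcs where their lifts meet it, and form one new cluster for each cell.

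Start with $\Gamma$ as one cluster, and refine all clusters in each round. After $j$ rounds, let $A_j$ be the number of pieces and $I_j$ the number of incident pairs of an arc and a cluster. After enlarging the constants, we have
$$I_{j+1}\le Cq\,I_j,\qquad A_{j+1}\le5q\,A_j+C_q\,I_j.$$
Hence $A_j\le(1+jC_q)(Cq)^jN$, and the number of removed crossings obeys a bound of the same order. Each cluster involves at most $(C/q^2)^jN$ arcs.

Choose $q$ with $Cq\le(q^2/C)^{1/2+\varepsilon/4}$, and stop at the first $j$ with $(q^2/C)^j\ge T^2$. Then $(Cq)^j=O(T^{1+\varepsilon/2})$ and $j=O(1+\log T)$. ∎

*Proof of Theorem 7.* For $T=\sqrt N$, every cluster comes from a single arc, so no crossing remains. This gives $|S|=O(N^{3/2+\varepsilon})$.

In the quadratic case, we may truncate the arcs and bend the straight ones slightly, preserving $S$. Apply Lemma 9 with $T=N^{4/9}$. It removes $O(N^{13/9+\varepsilon})$ crossings and produces $O(N^{13/9+\varepsilon})$ pieces. A vertical line meets at most $N^{1/9}$ pieces of any one cluster.

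Chan and Zheng [7, Theorem 1.1] proved that $N$ parabolas can be cut into $O(N^{13/9+\varepsilon})$ pseudo-segments. Make these cuts as well, removing any crossing of $S$ at a cut point. The two sets of cuts add up, so the bound on the number of pieces is unchanged. Applying (1) to every cluster gives
$$|S|=O\big(N^{13/9+\varepsilon}\cdot N^{1/27+\varepsilon}\big)=O(N^{40/27+2\varepsilon}).\qquad∎$$

Corollary 1 follows because the exchanges in a minimum spanning tree form an alternating set. The details are in Appendix A.

## 5 The lower bound

We prove part (2) of the Main Theorem. As in [13], we start from a grid of points and lines with many incidences, and perturb the lines so that they form a concave chain at each point. Two further ingredients are needed. Every incidence must force its own downset, however complicated downsets are allowed to be. The complex must also have far fewer simplices than there are incidences.

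**The module.** Let $k$ be large and $t=\lceil\log_2(k+1)\rceil$. Let $\omega$ generate the multiplicative group of $\mathbb F_{2^t}$. For integers $0\le c<k$ and $k^2\le h<2k^2$, let $E_{c,h}$ be a copy of $\mathbb F_{2^t}$ with unit $e_{c,h}$. We call it the *block* in *column* $c$ at *height* $h$. For other values of $h$, set $e_{c,h}=0$. Let $E$ be the direct sum of the blocks, viewed as a vector space over $\mathbb F_2$.

We impose relations on $E$, each present on and above the graph of a function. Put $\eta=1/(8k^2)$.

- For integers $0\le a<k$ and $0\le b<2k^2$, the relation $w_{a,b}=\sum_c\omega^ae_{c,ac+b}$ has the function $\max\{0,\,ax+b+\eta a^2\}$.
- Each basis vector $\omega^le_{c,h}$, for $0\le l<t$, is a relation with the function $\max\{0,\,12k^2(\tfrac12-|x-c|)\}$.

There are $O(tk^3)$ relations, each with $O(1)$ segments. Dividing all functions by $24k^2$ makes them 1-Lipschitz. We suppress this rescaling in the notation.

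The module $M$ is zero below a horizontal line $y=y_0$, and is $E$ modulo the present relations elsewhere. We take $y_0<0$ so low that $p_0=(0,y_0)$ precedes all test points below in the partial order. Note that $M_{p_0}=E$.

**Lemma 10.** *Every fringe presentation of $M$ has at least $k^3(k-t+2)$ downsets.*

*Proof.* The presentation embeds $M$ in $\bigoplus_j\mathbb F_2[D_j]$. For $p_0\in D_j$, let $\varphi_j:E\to\mathbb F_2$ be the $j$-th component at $p_0$. If $p_0\le p\in D_j$, then $\varphi_j$ factors through $M_p$ and induces the $j$-th component there.

Fix a block $E_{c,h}$ and an integer $0\le\alpha\le k-t+1$. Set $\theta=\alpha+(t-2)/2$ and $x=c-2\eta\theta$. The line of $w_{a,b}$ has the height
$$ac+b+\eta\big((a-\theta)^2-\theta^2\big)$$
at $x$, and the last term has absolute value at most $1/8$. For every $a$, exactly one admissible $b$ satisfies $ac+b=h$. Among these $k$ lines, the $t-1$ lowest are those with $\alpha\le a\le\alpha+t-2$. Let the test point $p=(x,y)$ lie just above them.

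At $p$, the relations of the second kind kill all columns except column $c$. In column $c$, the blocks below height $h$ are killed, and those above are untouched. In $E_{c,h}$, exactly the hyperplane
$$H_\alpha=\omega^\alpha\operatorname{span}\{1,\omega,\dots,\omega^{t-2}\}$$
is killed.

By injectivity at $p$, some $\varphi_j$ factors through $M_p$ and is non-zero on $E_{c,h}$. This functional determines $(c,h,\alpha)$. Indeed, $c$ is the only column on which it is non-zero, $h$ is the lowest height at which it is non-zero, and its kernel on that block is $H_\alpha$.

The hyperplanes $H_\alpha$ are distinct. Every hyperplane of $\mathbb F_{2^t}$ is the kernel of $v\mapsto\operatorname{Tr}(uv)$ for a unique $u\ne0$, and multiplying the hyperplane by $\omega^\alpha$ replaces $u$ by $u\omega^{-\alpha}$. So different triples need different indices $j$. ∎

**The complex.** Writing out the relations $w_{a,b}$ would take $\Omega(k^4)$ simplices. We share intermediate sums instead.

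**Lemma 11.** *All $w_{a,b}$ can be obtained from the basis vectors of $E$ with $O(k^3\log^2k\log\log k)$ vector additions.*

*Proof.* Consider the Laurent polynomials
$$F=\sum_{c,h}e_{c,h}\,u^{-c}v^{h+\binom c2},\qquad F'=\sum_{0\le j<2k}u^jv^{-\binom j2}.$$
Since $ac=\binom{a+c}2-\binom a2-\binom c2$, the coefficient of $u^av^{b-\binom a2}$ in $FF'$ is $\sum_ce_{c,ac+b}$. This is the substitution underlying Bluestein's Fourier transform algorithm.

The degrees are $O(k)$ in $u$ and $O(k^2)$ in $v$. By Kronecker substitution, the product is a univariate product of degree $O(k^3)$. The bilinear algorithm of Cantor and Kaltofen [5] computes it with $O(k^3\log k\log\log k)$ operations. As $F'$ is fixed and the field is $\mathbb F_2$, only additions remain.

Repeat this with $\omega^le_{c,h}$ in place of $e_{c,h}$ for each $l<t$. Every $w_{a,b}$ is a sum of at most $t$ of the results. ∎

Start with a bouquet of 3-cycles, one for each basis vector of $E$. For each addition in Lemma 11, with input loops $\gamma$ and $\gamma'$, add a new 3-cycle $\gamma''$ at the base vertex. Attach a disk along $\gamma\gamma'(\gamma'')^{-1}$. A ring of new interior vertices makes this a simplicial attachment of constant size. The homotopy type does not change, and $\gamma''$ represents the sum.

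For each relation, attach another such disk along its loop, leaving out one interior triangle. The resulting complex has first homology $E$, and we let it enter at $y=y_0$. Each omitted triangle enters with the function of its relation.

This is a polygonal bifiltration with first homology $M$ and $N=O(k^3\log^2k\log\log k)$ arcs. Lemma 10 gives the lower bound $\Omega(k^4)=\Omega(N^{4/3}/\log^3N)$.

## 6 Algorithm

We prove part (3) of the Main Theorem. Field operations and algebraic predicates on a constant number of arcs have unit cost. The perturbation of Lemma 3 is performed symbolically. Multiplication and Gaussian elimination of $m\times m$ matrices take $O(m^{2.4})$ operations [10, 17].

By Section 2, it suffices to compute a cover of a subspace $W$. The algorithm does not need the potential.

**Local spaces.** Let $\Delta$ be a connected subset of the plane. A curve is *local* if it meets $\Delta$. Every other curve passes entirely above or entirely below $\Delta$. Take the vectors of $W$ that vanish on the curves above $\Delta$, and project them to the local coordinates. We call the resulting space $W_\Delta$.

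For $\Delta'\subseteq\Delta$, the space $W_{\Delta'}$ arises from $W_\Delta$ by the same two operations. If $\Delta$ has $m$ local curves, we can therefore compute a basis of $W_{\Delta'}$ and a linear lifting map $W_{\Delta'}\to W_\Delta$ in $O(m^{2.4})$ time.

If $\Delta$ is an open sub-arc of curve $i$, then some vector has top $i$ along all of $\Delta$ if and only if $W_\Delta$ contains the $i$-th unit vector. Lifting that unit vector back to $W$ produces such a vector.

**The recursion.** In the first stage, we subdivide the plane. Let $\rho$ be a large constant. By random sampling and vertical decomposition [8], a cell of constant complexity that meets $m$ arcs can be split into $O(\rho^2\log^2\rho)$ such cells, each meeting at most $m/\rho$ arcs. This takes expected time $O(m)$.

We repeat until every cell meets at most $m_0=N^{2/3}$ arcs, and compute the local spaces along the way. For large enough $\rho$, there are $O(N^{2/3+\varepsilon})$ final cells, and the linear algebra takes $O(N^{2.4})$ time in total. The final cells cut the curves into $O(N^{4/3+\varepsilon})$ open sub-arcs, each with $O(m_0)$ crossings.

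In the second stage, we process each sub-arc $\Delta$, say of curve $i$, as follows.

1. If $W_\Delta$ contains the $i$-th unit vector, report it.
2. Otherwise, if $\Delta$ contains a crossing, split it at the median crossing and recurse.
3. Otherwise, $i$ is not a top along $\Delta$, and we stop.

The reported vectors, lifted to $W$, give a cover.

**Complexity.** Fix a cover from Theorem 4. Consider a reported sub-arc of curve $i$ that has a parent in the second stage. The parent meets a run of index $i$ but is not contained in it, so it contains an endpoint of that run. Each endpoint lies in $O(\log N)$ sub-arcs of the recursion. The output size is therefore
$$g=O\big(N^{4/3+\varepsilon}+\beta(\Gamma)\log^2N\big).$$
By Theorem 7, this is within the claimed bounds.

The second stage takes $O(m_0^{2.4})=O(N^{1.6})$ time per initial sub-arc. This is $O(N^{2.94})$ in total for small $\varepsilon$.

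We lift the reported vectors bottom-up. At a node with $m$ local curves, we process them in batches of $m$, at cost $O(m^{2.4})$ per batch. Incomplete batches cost no more than the eliminations did. Complete batches cost $O(gN^{1.4})=O(N^{2.9+\varepsilon})$ per level of the recursion. Converting coboundaries to cochains for Lemma 2 is one more lifting step. The total expected time is $O(N^3)$.

## 7 Conclusion

The homology of an ∞-critical bifiltration with algebraic entry curves has an exact presentation with subquadratically many rows and columns. It can be found within the cubic time bound of the standard algorithm for the 1-critical case. For polygonal entry curves, the optimal exponent is $4/3$.

We have not determined the exponent for curved arcs. By the Cover Theorem, any better bound on alternating sets gives smaller presentations, and the algorithm attains the new exponent without modification. We expect $\beta=O(N^{4/3+\varepsilon})$ for all algebraic arcs of constant degree. This would also lower the exponent in Corollary 1 to $7/3$.

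Our cycles form a small set of upset generators for the homology. We do not know whether the number of upset relations among such generators can be made equally small. Finding a smallest fringe presentation of a given module also remains open.

## A Missing proofs

**Proof of Lemma 8.** The argument follows Dey's. Number the pseudo-lines $\ell_1,\dots,\ell_m$ from bottom to top at the far left. At each crossing, the one with the smaller number rises.

Let $S$ be alternating. The crossings of $S$ divide the pseudo-lines into stretches. Mark every stretch that begins where its line falls or ends where its line rises. At each crossing of $S$, one marked stretch ends and one begins. So the marked stretches link up into at most $m$ edge-disjoint *chains*, each a graph over $\mathbb R$. A chain uses pseudo-lines with increasing numbers. It is their lower envelope, because consecutive ones cross only once.

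Let $\mathcal G$ be the simple graph on $\{1,\dots,m\}$ with one edge for each crossing in $S$. The chains partition its edges into increasing paths. Define the *side* $s_C(k)$ of a chain $C$ to be $0$ if $C$ uses $\ell_k$, $-1$ if $\ell_k$ passes below some point of $C$, and $1$ otherwise. In the last case, $\ell_k$ lies strictly above $C$.

We draw the paths monotonically upwards, with vertex $k$ at height $k$. At that height, we order the paths present by their sides, breaking ties by the order at height $k-1$. New paths are inserted anywhere among those of side $0$. The paths of side $0$ are consecutive, and we pinch them together to form vertex $k$. Between consecutive heights, two paths cross once if their order changes, and not at all otherwise.

Suppose that the paths of $C$ and $C'$ cross $u$ times. Then there are $k_1<\dots<k_u$ at which $s_C-s_{C'}$ is non-zero and alternates in sign. If $s_C(k_i)<s_{C'}(k_i)$, then $\ell_{k_i}\ge C'$ everywhere. Moreover, there is a generic $x_i$ with
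$$\ell_{k_i}(x_i)\le C(x_i)\quad\text{and}\quad C'(x_i)<C(x_i).$$
For the opposite sign, the same holds with $C$ and $C'$ exchanged.

It follows that $\ell_{k_i}$ lies below $\ell_{k_{i+1}}$ at $x_i$ and above it at $x_{i+1}$. By the numbering, $x_i<x_{i+1}$. Hence $C-C'$ changes sign at least $u-1$ times.

Each sign change occurs at a crossing of the arrangement, and a crossing lies on at most two chains. So the drawing has at most $2\binom m2$ crossings. By the crossing lemma [1, 14], it has $\Omega(|S|^3/m^2)$ crossings if $|S|\ge4m$. Therefore $|S|=O(m^{4/3})$. ∎

**Proof of Corollary 1.** We assume distinct trajectories and break ties by a fixed order of the edges. We count the edges exchanged between consecutive time intervals on which the order of lengths is constant.

The squared lengths are quadratic in time. As in Lemma 3, choose a generic time in each interval. Add small generic constants to the squared lengths, consistent with the tie-breaking, so that the orders at the chosen times are preserved. We call the results *weights*.

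We use the cone reduction of [27, 18]. Partition $\mathbb R^d\setminus\{0\}$ into $O(1)$ convex cones of angular diameter less than $\pi/3$. For each point and each cone placed at it, the lightest edge into that cone is a *candidate*. At a chosen time, an edge that is not a candidate is the heaviest edge of a triangle. So the minimum spanning forest of the candidates agrees with the Euclidean minimum spanning tree at all chosen times, and it suffices to count the changes of this forest.

Relative positions move linearly, so one point lies in a given cone of another during a single time interval. The candidates of one point and one cone thus follow the lower envelope of at most $n$ quadratic arcs. This envelope has $O(n^{1+\varepsilon})$ pieces [23]. In total, the candidates contribute $O(n^{2+\varepsilon})$ arcs, of which $O(n)$ are present at any time.

Inserting or deleting a candidate changes the forest by at most two edges. Cut the arcs of the affected edges at these times. There are still $O(n^{2+\varepsilon})$ arcs. Every other change of the forest occurs at a crossing, where the rising edge leaves and the falling edge enters. These crossings form an alternating set.

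Divide time into $O(n^{1+\varepsilon})$ slabs, each meeting $O(n)$ arcs. By Theorem 7, each slab contains $O(n^{40/27+\varepsilon})$ such crossings. The total is $O(n^{67/27+2\varepsilon})$. ∎
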